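\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Bee}{\mathcal B}
\newcommand{\Eee}{\mathcal E}
\newcommand{\Fee}{\mathcal F}
\newcommand{\Mee}{\mathcal M}
\newcommand{\Pee}{\mathcal P}
\newcommand{\Raa}{\mathcal R}
\newcommand{\Tee}{\mathcal T}
\newcommand{\Yee}{\mathcal Y}
\newcommand{\Zee}{\mathcal Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RO}{\operatorname{RO}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Uniformly skeletal systems and tactics]{Uniformly skeletal systems and tactics in the open-open game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the compact I-favorable spaces are the limits of uniformly skeletal inverse systems of compact metrizable spaces. No completeness of the system is needed, although it can always be chosen $\sigma$-complete and exact. We also show that in every I-favorable space Player I can win while remembering only the last two moves of his opponent. The number two is optimal: in ZFC there is an openly generated compact space on which the last move and the number of the inning do not suffice.
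\end{abstract}

\maketitle

\section{Introduction}

A. Kucharski and Sz. Plewik \cite{kp} proved that a compact space is I-favorable exactly when it is the limit of a $\sigma$-complete system of metrizable compacta and skeletal maps. We strengthen both implications: a winning strategy yields a better system, and a system yields a better strategy. Our terminology follows \cite{eng}. Spaces are non-empty, compact spaces are Hausdorff, and bonding maps are onto. A continuous surjection of compact spaces is \textit{skeletal} if images of non-empty open sets have non-empty interiors. A system $\{X_\sigma,\pi^\sigma_\varrho,\Sigma\}$ is \textit{$\sigma$-complete} if each countable chain in $\Sigma$ has a supremum $\sigma$, and $X_\sigma$ is the limit of the spaces along this chain.

In the $n$-th inning of the \textit{open-open game} of P. Daniels, K. Kunen and H. Zhou \cite{dkz}, Player I names a non-empty open set $A_n\subseteq X$ and Player II replies with a non-empty open set $B_n\subseteq A_n$. Player I wins if $\bigcup_{n\in\omega}B_n$ is dense. The space is \textit{I-favorable} if he has a winning strategy; such spaces are ccc. A strategy is a \textit{$2$-tactic} if $A_{n+2}$ depends only on $(B_n,B_{n+1})$, and in particular not on $n$. It is a \textit{Markov strategy} if $A_{n+1}$ depends only on $B_n$ and $n$. Strategies which use only the last reply are thus Markov.

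Consider a system of compact spaces with limit $X$ and projections $\pi_\sigma$. We call it \textit{uniformly skeletal} if for every non-empty open $V\subseteq X$ there is a \textit{finite} family $\Fee$ of non-empty open subsets of $X$ such that
$$\mbox{for each }\sigma\mbox{ there is an open }O\subseteq X_\sigma\mbox{ with }O\subseteq\pi_\sigma[V]\mbox{ and }\pi_\sigma^{-1}(O)\in\Fee.$$
All projections and bonding maps are then skeletal, and for a given $V$ finitely many sets witness this for all projections at once. We call the system \textit{exact} if $\Sigma$ is a lattice and $\pi_{\varrho\wedge\sigma}[U]\cap\pi_{\varrho\wedge\sigma}[V]$ is nowhere dense whenever $U,V\subseteq X$ are disjoint preimages of open subsets of $X_\varrho$ and $X_\sigma$, respectively.

We first extract a finite separation property from a winning strategy (Theorem \ref{sep}). It is used to build an inverse system, and then to cut the game into independent finite games. This leads to the main result, Theorem \ref{main}. Every I-favorable compact space is the limit of a $\sigma$-complete, exact and uniformly skeletal system of compact metrizable spaces. Conversely, Player I has a winning $2$-tactic on the limit of any uniformly skeletal system of such spaces, complete or not, as well as on the limits considered in \cite{kp}. Theorem \ref{example} shows that a winning Markov strategy need not exist, even if the system is $\sigma$-complete and its maps are open. For Player II the situation is different: by a theorem of M. Scheepers \cite[Theorem 14]{sch}, if he can win, then he can win knowing only the last move and the number of the inning.

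The model for \cite{kp} was E. V. Shchepin's class of \textit{openly generated} spaces, the limits of $\sigma$-complete systems of metrizable compacta with open bonding maps \cite{s81}. The Boolean counterparts of I-favorable spaces are the regularly filtered, or semi-Cohen, algebras of \cite{hs} and \cite{bjz}. V. Valov \cite{v1,v2} extended the characterization of \cite{kp} to completely regular spaces. He also proved that an I-favorable space is $\pi$-regularly embedded in any completely regular space containing it. Theorem \ref{sep} is a close relative of that result, and its condition (c) is essentially what a $\pi$-regular embedding into a cube provides. It is also related to the Freese--Nation property for $\pi$-bases, which implies I-favorability by \cite{bk}. Our proof uses the decomposition of R. O. Davies \cite{dav}, in the way D. Milovich \cite{mil} used it for the Freese--Nation property. The device of recovering a position from two consecutive moves comes from work of F. Galvin and G. Debs on the Banach--Mazur game; see \cite{deb} and \cite{bdmy}. Further credits are given where they apply.

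\section{Stable families and finite separation}

In this section $X$ is an I-favorable space, and $\Tee$ is a family of open sets which is closed under finite intersections and whose non-empty members form a $\pi$-base. The intersection of the empty family is $X$, so $X\in\Tee$. Fix a winning strategy $w$ with values in $\Tee$, defined on all finite sequences of non-empty members of $\Tee$. A family $\Pee\subseteq\Tee$ is \textit{stable} if it is closed under finite intersections and under $w$. The union of a non-empty chain of stable families is stable. Any $\Eee\subseteq\Tee$ generates a stable family of cardinality at most $|\Eee|+\omega$. The first lemma is a variant of \cite[Lemma 9]{kp}.

\begin{lemma}\label{red}
Let $\Pee$ be stable and let $V$ be open. There is a countable family $r(V,\Pee)$ of non-empty members of $\Pee$ such that $V\subseteq\cl\bigcup r(V,\Pee)$, and every member of $\Pee$ which misses $V$ also misses $\bigcup r(V,\Pee)$.
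\end{lemma}
\begin{proof}
Put $O=\bigcup\{U\in\Pee:U\cap V=\emptyset\}$. Each non-empty member of $\Pee$ contains a non-empty member of $\Pee$ which misses $O$ or misses $V$. Let Player II answer $w$ with such sets. The play stays in $\Pee$, and the replies have dense union. Let $r(V,\Pee)$ consist of the replies which miss $O$. The other replies miss $V$, so $V\subseteq\cl\bigcup r(V,\Pee)$.
\end{proof}

\begin{lemma}[Davies]\label{davies}
Every stable family $\Pee$ is the union of a transfinite sequence of countable families $\Mee_\alpha$ such that each $\bigcup_{\beta<\alpha}\Mee_\beta$ is the union of finitely many, possibly zero, stable families.
\end{lemma}
\begin{proof}
Use induction on $|\Pee|$. If $\Pee$ is countable, take a sequence with one term. Otherwise write $\Pee$ as the union of an increasing well-ordered chain of stable families $\Pee_\xi$ of smaller cardinality, and concatenate the sequences obtained for them. The union of a proper initial segment consists of some $\bigcup_{\zeta<\xi}\Pee_\zeta$, which is stable or empty, and of the union of a proper initial segment of the sequence for $\Pee_\xi$.
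\end{proof}

\begin{theorem}\label{sep}
There exist an ordinal-valued function $\rk$ on $\Tee$ with countable fibers, countable families $s(U)\subseteq\Tee$ for $U\in\Tee$, and finite families $f(V)\subseteq s(V)$ for non-empty $V\in\Tee$, such that:
\begin{enumerate}
\item[(a)] $V\in f(V)$ and $\bigcap f(V)\neq\emptyset$;
\item[(b)] if $U\cap V=\emptyset$, then $U$ misses $\bigcap(f(V)\cap s(U))$;
\item[(c)] if $U$ and $V$ are non-empty and disjoint, then there are disjoint sets $U'\in f(U)$ and $V'\in f(V)$ with $\rk U'=\rk V'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{davies} to $\Tee$, and let $\rk U$ be the least $\alpha$ with $U\in\Mee_\alpha$. Fix a finite set $N(U)$ of stable families whose union is $\{W\in\Tee:\rk W<\rk U\}$. By recursion on the rank define the countable families
$$s(U)=\Mee_{\rk U}\cup\bigcup\{s(W):W\in r(U,\Pee),\ \Pee\in N(U)\}.$$
Call a finite family $\Fee\subseteq\Tee$ \textit{full} if $\Fee\cap r(V,\Pee)\neq\emptyset$ for all $V\in\Fee$ and $\Pee\in N(V)$.

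We claim that for $V\in\Tee$ and a non-empty open $G\subseteq V$ there is a full family $\Fee$ with $V\in\Fee\subseteq s(V)$ and $G\cap\bigcap\Fee\neq\emptyset$. Use induction on $\rk V$. Let $N(V)=\{\Pee_1,\dots,\Pee_m\}$ and $G_0=G$. Given a non-empty open $G_{i-1}\subseteq V$, choose $W_i\in r(V,\Pee_i)$ which meets it. The inductive hypothesis for $W_i$ and $G_{i-1}\cap W_i$ gives a full family $\Fee_i$ such that $W_i\in\Fee_i\subseteq s(W_i)$ and $G_i=G_{i-1}\cap\bigcap\Fee_i$ is non-empty. Then $\Fee=\{V\}\cup\Fee_1\cup\dots\cup\Fee_m$ proves the claim.

Let $f(V)$ be such a family for $G=V$. Thus (a) holds. Observe also the following.

\smallskip
$(*)$ \textit{If $U\in\Tee$ misses $V'\in f(V)$ and $\rk U<\rk V'$, then $U$ misses a member of $f(V)$ of rank less than $\rk V'$.}
\smallskip

\noindent Indeed, $U$ belongs to some $\Pee\in N(V')$, and any member of $f(V)\cap r(V',\Pee)$ works.

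For (c), take a disjoint pair $(U',V')\in f(U)\times f(V)$ whose pair of ranks is minimal in the coordinatewise order. The two ranks are equal, by $(*)$ applied to $f(V)$ and to $f(U)$.

For (b), we show by induction on $\rk U$ that if $U$ misses some member of $f(V)$, then it misses the open set $H=\bigcap(f(V)\cap s(U))$. Take $V'\in f(V)$ of least rank which misses $U$. By $(*)$, $\rk V'\leq\rk U$. If equality holds, then $V'\in s(U)$ and $H\subseteq V'$. Otherwise $V'$ belongs to some $\Pee\in N(U)$. Every $W\in r(U,\Pee)$ then misses $V'$. By the inductive hypothesis and $s(W)\subseteq s(U)$, every such $W$ misses $H$. Hence so does $U\subseteq\cl\bigcup r(U,\Pee)$.
\end{proof}

\section{Uniformly skeletal systems}

We use the quotients from \cite[Section 2]{kp}. Let $X$ be compact. For each cozero set $W$ fix cozero sets $U^W_n$ and $V^W_n$ such that $U^W_n\subseteq X\setminus V^W_n\subseteq U^W_{n+1}$ and $W=\bigcup_nU^W_n$. Suppose that $\Pee$ is a countable family of cozero sets, closed under finite unions and intersections, which contains all $U^W_n$ and $V^W_n$ for $W\in\Pee$. Identify the points which lie in the same members of $\Pee$. This gives a continuous map $q_\Pee$ onto a compact metrizable space $X/\Pee$. The sets $q_\Pee[U]$, $U\in\Pee$, form a base of $X/\Pee$, and $q_\Pee^{-1}(q_\Pee[U])=U$ for each of them.

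\begin{theorem}\label{system}
Every I-favorable compact space $X$ is the limit of a $\sigma$-complete, exact and uniformly skeletal system of compact metrizable spaces.
\end{theorem}
\begin{proof}
Apply Theorem \ref{sep} to the family $\Tee$ of cozero sets. Let $\Sigma$ consist of those families $\Pee$ described above for which $s(U)\subseteq\Pee$ whenever $U\in\Pee$. Each countable subfamily of $\Tee$ lies in a member of $\Sigma$. Moreover, $\Sigma$ is closed under intersections of non-empty subcollections and under unions of countable chains. In particular it is a lattice under inclusion.

The spaces $X/\Pee$, $\Pee\in\Sigma$, form an inverse system with the natural maps. The canonical map of $X$ into its limit is continuous and one-to-one. By compactness it is onto, and so it is a homeomorphism. The same argument identifies $X/\bigcup_n\Pee_n$ with the limit of the spaces $X/\Pee_n$, for a chain $\{\Pee_n:n\in\omega\}\subseteq\Sigma$. Thus the system is $\sigma$-complete.

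For a non-empty $G\in\Tee$ and $\Pee\in\Sigma$ put $G_\Pee=\bigcap(f(G)\cap\Pee)\in\Pee$. By (a), $G_\Pee$ meets $G$. By (b), every member of $\Pee$ which misses $G$ also misses $G_\Pee$. Given a non-empty open $V$, choose such a $G$ with $\cl G\subseteq V$. Then
$$q_\Pee[G_\Pee]\subseteq\cl q_\Pee[G]=q_\Pee[\cl G]\subseteq q_\Pee[V]$$
for every $\Pee\in\Sigma$. Since $f(G)$ is finite, there are only finitely many sets $G_\Pee$. So the system is uniformly skeletal.

Finally, let $\Pee,\Raa\in\Sigma$ and $q=q_{\Pee\cap\Raa}$. Suppose that $U$ is a union of members of $\Pee$, that $V$ is a union of members of $\Raa$, and that $U\cap V=\emptyset$. Let $O$ be the union of all members of $\Pee\cap\Raa$ which miss $U$. If $G\in\Raa$ is a non-empty subset of $V$, then $f(G)\subseteq s(G)\subseteq\Raa$. Hence $G_\Pee\in\Pee\cap\Raa$, so $G_\Pee\subseteq O$ and $O$ meets $G$. It follows that $q[V]\subseteq\cl q[O]$. The set $q[O]$ is open and misses $q[U]$. Therefore $q[U]\cap q[V]$ lies in its boundary, which is nowhere dense.
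\end{proof}

The hypothesis of $\sigma$-completeness cannot simply be deleted from the theorem of \cite{kp}. The Stone space of a pseudo-Cohen algebra which is not semi-Cohen \cite[Theorem 6.5]{bjz} is a counterexample. For uniformly skeletal systems it can be deleted.

\begin{theorem}\label{converse}
The limit $X$ of any uniformly skeletal system of compact metrizable spaces is I-favorable.
\end{theorem}
\begin{proof}
After the reply $B_n$, Player I chooses an index $\sigma_n$ above the previous ones and a non-empty open $O_n\subseteq X_{\sigma_n}$ with $\pi_{\sigma_n}^{-1}(O_n)\subseteq B_n$. He also fixes a countable base of non-empty sets in $X_{\sigma_n}$. By bookkeeping he eventually plays the preimage of every member of each of these bases.

Let $V$ be non-empty and open, and let $\Fee$ be its finite family. One set $W\in\Fee$ serves $\sigma_n$ for infinitely many $n$. Being the preimage of an open subset of some $X_{\sigma_n}$, it contains a move $A_m$. Pick $x\in\pi_{\sigma_m}^{-1}(O_m)\subseteq W$ and $n\geq m$ such that $\pi_{\sigma_n}[W]\subseteq\pi_{\sigma_n}[V]$. There is $v\in V$ with $\pi_{\sigma_n}(v)=\pi_{\sigma_n}(x)$. Then $\pi_{\sigma_m}(v)\in O_m$, so $v\in V\cap B_m$.
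\end{proof}

\section{Tactics in the open-open game}

Unlike in the Banach--Mazur game, Player I has to keep visiting all parts of the space. A part of small $\pi$-weight has too few open sets to record what happened in a part of large $\pi$-weight. The next lemma allows him to forget the past infinitely often. In this section $\Tee$ is the family of all open sets.

\begin{lemma}\label{finite}
Let $Y$ be a non-empty open subset of an I-favorable space. There are strategies $w_{Y,k}$, $k\in\omega$, with moves contained in $Y$, each of which stops after finitely many innings of any play, and which have the following property. If $V\subseteq Y$ is non-empty and open, then for all sufficiently large $k$ every completed play of $w_{Y,k}$ contains a reply which meets $V$.
\end{lemma}
\begin{proof}
Take $\rk$ and $f$ from Theorem \ref{sep}, and enumerate each fiber of $\rk$ in type at most $\omega$. The strategy $w_{Y,k}$ has rounds $0,\dots,k$ and builds finite families $\emptyset=\Fee_0\subseteq\dots\subseteq\Fee_{k+1}$. In round $i$, Player I plays successively all non-empty sets $Y\cap\bigcap\Eee$ with $\Eee\subseteq\Fee_i$. Then, for each reply $U$ in this round and each $U'\in f(U)$, he adds to $\Fee_i$ the first $k$ sets of rank $\rk U'$ (all of them, if there are fewer). The result is $\Fee_{i+1}$.

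Let $k\geq|f(V)|$ be so large that every member of $f(V)$ is among the first $k$ sets of its rank. In any play there is $i\leq k$ with $f(V)\cap\Fee_{i+1}=f(V)\cap\Fee_i$. The set $Y\cap\bigcap(f(V)\cap\Fee_i)$ is non-empty by (a). Let $U$ be the reply to it in round $i$. If $U\cap V=\emptyset$, then (c) gives disjoint sets $U'\in f(U)$ and $V'\in f(V)$ of equal rank. Then $V'\in\Fee_{i+1}$, hence $V'\in\Fee_i$ and $U\subseteq V'$. But $U'$ meets $U$ by (a), a contradiction.
\end{proof}

\begin{lemma}\label{noether}
Let $X$ be compact and I-favorable. Let $Y\subseteq X$ be an open set without isolated points, all of whose non-empty open subsets have $\pi$-weight $\kappa$. Any non-empty open sets $T_\alpha\subseteq Y$, $\alpha<\kappa$, have non-empty open subsets $C_\alpha\subseteq T_\alpha$ such that each non-empty open set is contained in $C_\alpha$ for only finitely many $\alpha$.
\end{lemma}
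\begin{proof}
If $\kappa=\omega$, let $\{V_n:n\in\omega\}$ be a $\pi$-base of $Y$ and pick $y_n\in V_n$. The sets $C_n=T_n\setminus\{y_0,\dots,y_n\}$ are as required.

Let $\kappa>\omega$. At step $\alpha$ let $\Pee_\alpha$ be the stable family generated by the sets $X\setminus\cl C_\beta$, $\beta<\alpha$. Since $|\Pee_\alpha|<\kappa$, it includes no $\pi$-base of $T_\alpha$. By regularity there is a non-empty open $C_\alpha\subseteq T_\alpha$ whose closure contains no non-empty member of $\Pee_\alpha$.

Suppose that a non-empty open set $V$ lies in every $C_{\alpha_n}$, where $\alpha_0<\alpha_1<\cdots$. Put $\Pee=\bigcup_n\Pee_{\alpha_n}$, take $W\in r(V,\Pee)$, and choose $n$ with $W\in\Pee_{\alpha_n}$. The set $X\setminus\cl C_{\alpha_n}$ belongs to $\Pee$ and misses $V$. By Lemma \ref{red} it misses $W$, contrary to the choice of $C_{\alpha_n}$.
\end{proof}

\begin{theorem}\label{tactic}
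Player I has a winning $2$-tactic on every I-favorable compact space $X$.
\end{theorem}
\begin{proof}
We may assume that $X$ is infinite. Let $\Yee$ be a maximal disjoint family of non-empty open sets $Y$ as in Lemma \ref{noether}, with $\kappa=\kappa_Y$ depending on $Y$. The union of $\bigcup\Yee$ and the set of isolated points is dense. Fix a $\pi$-base $\Bee_Y$ of cardinality $\kappa_Y$ in each $Y\in\Yee$. Since $X$ is ccc, we can list the isolated points and the pairs $(Y,k)\in\Yee\times\omega$ in one infinite sequence without repetitions. Its terms will be called \textit{jobs}.

A \textit{state} is either an isolated point $x$ or a triple $(Y,k,h)$. Here $h$ is a finite sequence of members of $\Bee_Y$ which are legal replies to $w_{Y,k}$, and after which $w_{Y,k}$ has not stopped. The job $x$ starts in the state $x$, and the job $(Y,k)$ starts in $(Y,k,\emptyset)$. Put $C(x)=\{x\}$. For a fixed $Y$ there are at most $\kappa_Y$ states $(Y,k,h)$. Apply Lemma \ref{noether} to shrink the moves $w_{Y,k}(h)$ to sets $C(Y,k,h)$. As the members of $\Yee$ are disjoint, every non-empty open $B$ is contained in $C(u)$ for only finitely many states $u$.

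For a non-empty open $B\subseteq C(u)$ define the next state $u*B$ as follows. If $u=(Y,k,h)$, extend $h$ by a chosen member of $\Bee_Y$ contained in $B$. If this completes the play of $w_{Y,k}$, or if $u$ is an isolated point, pass instead to the starting state of the next job. Let $u_0$ be the starting state of the first job. Whenever
$$B_n\subseteq C(u_n)\quad\mbox{and}\quad u_{n+1}=u_n*B_n\quad\mbox{for all }n,$$
every job is completed, and so $\bigcup_nB_n$ is dense by Lemma \ref{finite}.

It remains to keep track of the state. For a non-empty open $B$, the set $S(B)=\{u*B:B\subseteq C(u)\}$ is finite and depends only on $B$. Each $C(v)$ is infinite or is a singleton, and different states never have the same singleton. Hence we can pick distinct points in the sets $C(v)$, $v\in S(B)$. Separating them, we obtain pairwise disjoint non-empty open sets $D(B,v)\subseteq C(v)$, $v\in S(B)$. Let Player I play
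$$A_0=C(u_0),\qquad A_{n+1}=D(B_n,u_{n+1}).$$
Inductively $B_n\subseteq C(u_n)$ and $u_{n+1}\in S(B_n)$, so this is a well-defined winning strategy. Moreover, $u_{n+1}$ is the only $v\in S(B_n)$ with $B_{n+1}\subseteq D(B_n,v)$. Thus the pair $(B_n,B_{n+1})$ alone determines $u_{n+1}$, then $u_{n+2}$, and then $A_{n+2}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For a compact space $X$ the following are equivalent, where all systems consist of compact metrizable spaces.
\begin{enumerate}
\item $X$ is I-favorable.
\item $X$ is the limit of a $\sigma$-complete, exact and uniformly skeletal system.
\item $X$ is the limit of a uniformly skeletal system.
\item $X$ is the limit of a $\sigma$-complete system with skeletal bonding maps.
\item Player I has a winning $2$-tactic on $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{system}, (1) implies (2). Clearly (2) implies (3) and (4). Each of these implies (1), by Theorem \ref{converse} and by \cite[Theorem 13]{kp}, respectively. By Theorem \ref{tactic}, (1) is equivalent to (5).
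\end{proof}

The statement about tactics needs no compactness or separation axioms. Let $\RO(X)$ denote the algebra of regular open sets.

\begin{corollary}\label{all}
Player I has a winning $2$-tactic on every I-favorable topological space $X$.
\end{corollary}
\begin{proof}
Identify $\RO(X)$ with the algebra of clopen subsets of its Stone space $Z$. The space $Z$ is I-favorable. Indeed, when a winning strategy on $X$ prescribes $A$, play $\Int\cl A$, shrink the reply to a non-empty clopen set $B$, and feed $A\cap B$ to the strategy. So there is a winning $2$-tactic on $Z$, and we may shrink its moves to clopen sets. Use it on $X$, reading each reply $B_n$ as $\Int\cl B_n$. This is a legal reply, since $A_n$ is regular open. The union of the sets $\Int\cl B_n$ is dense, hence so is $\bigcup_nB_n$.
\end{proof}

\section{Markov strategies}

We now ask whether one reply is enough when the number of the inning is also known. For small spaces it is.

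\begin{proposition}\label{small}
Player I has a winning Markov strategy on every I-favorable compact space $X$ of $\pi$-weight at most $\omega_1$.
\end{proposition}
\begin{proof}
Assume that $X$ is infinite, and take $\Yee$ and the list of jobs from the proof of Theorem \ref{tactic}. A complete Boolean algebra of uniform density $\omega_1$ on which Player I wins is isomorphic to $\RO(2^{\omega_1})$, by \cite[Theorems 4.2 and 4.3]{bjz}. A complete atomless algebra of countable density is isomorphic to $\RO(2^\omega)$. Also $\RO(2^K)\cong\RO(\omega^K)$ for infinite $K$. Transferring strategies as in Corollary \ref{all}, we may replace $X$ by the topological sum of its isolated points and of spaces $Y=\omega^K$ with $K$ infinite. For a finite partial function $p$ from $K$ to $\omega$, let $[p]$ be the corresponding basic set.

Split $K$ into sets $K_n$, $n\in\omega$, of cardinality $|K|$, and put $K_{<m}=\bigcup_{n<m}K_n$. Fix bijections of the disjoint union
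$$L=\{*\}\cup K\cup\bigcup_m(\{m\}\times K_{<m})$$
onto each $K_n$. A \textit{note} is a finite partial function $\nu$ from $L$ to $\omega$ with $*\in\dom\nu$. The number $\nu(*)$ codes the current job, the current round, and the last inning of this round. The points of $K\cap\dom\nu$ are \textit{marked}. The finite function $c\mapsto\nu(m,c)$ is the \textit{order} for inning $m$. Holding $\nu$ in inning $n$, Player I plays $[p]$, where $p$ is the union of the order for inning $n$ and the copy of $\nu$ on $K_n$. In the next inning he chooses $[q]\subseteq B_n$. Necessarily $q\supseteq p$, so from $q$ and $n$ he reads off a note extending $\nu$. He extends it further so that all points of $\dom q$ are marked.

The job $(Y,k)$ has rounds $0,\dots,k$ and begins with no marks and empty orders. At the start of round $i$ let $F_i$ be the set of marked points. Player I enters each function $F_i\to\{0,\dots,k\}$ as the order for a separate inning $m$ not yet played, chosen so that its order is still empty and $F_i\subseteq K_{<m}$. The largest such $m$ ends the round, and he updates $\nu(*)$ accordingly. After round $k$ he turns to the next job. The job of an isolated point consists in playing that point, and the reply identifies the job. This defines a Markov strategy.

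Let $F_{k+1}$ be the set of points marked at the end of round $k$. Suppose that $p$ has at most $k$ elements and values at most $k$. Then $F_{i+1}\cap\dom p\subseteq F_i$ for some $i\leq k$. One of the functions $q$ obtained from the replies in round $i$ agrees with $p$ on $F_i\cap\dom p$. Since $\dom q\subseteq F_{i+1}$, the set $[q]$ meets $[p]$. So the strategy is winning.
\end{proof}

Our counterexample is the space of independent sets of a triple system. Spaces defined from hypergraphs were used to study open generation in \cite{mil2}. The system is modelled on the uncountably chromatic triple systems of P. Erd\H os, F. Galvin and A. Hajnal \cite{egh}. We combine this with an almost disjoint guessing argument in the spirit of Shelah's black boxes. We also use S. Todorcevic's ZFC theorem \cite{tod}: \textit{there is a function $d:[\omega_1]^2\to\omega$ which takes all values on $[A]^2$, for every uncountable $A\subseteq\omega_1$.}

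Let $\lambda=\beth_{\omega_1}$. If $2^{\omega_1}=\omega_2$, we also allow $\lambda=\omega_1$. Put $\kappa=2^\lambda$ and $\Omega=\kappa\times\omega_1$. For $F\subseteq\Omega$ let $F^*\subseteq\kappa$ be its projection. A \textit{spread family} is a set of pairs $(z,F)$, where $F\subseteq\Omega$ is finite and $z\in F$, in which distinct pairs have disjoint sets $F^*$.

\begin{lemma}\label{guess}
There are a set $J\subseteq\kappa$, finite sets $F^j_e\subseteq\Omega$ and points $z^j_e\in F^j_e$, for $j\in J$ and $e\in[\omega_1]^2$, such that:
\begin{enumerate}
\item[(i)] for each $j$, the sets $(F^j_e)^*$ are pairwise disjoint subsets of $j$;
\item[(ii)] the sets $W_j=\bigcup_eF^j_e$ have pairwise countable intersections;
\item[(iii)] if $\Zee_0,\Zee_1,\dots$ are spread families of cardinality $\lambda^+$, then there are $\kappa$ many $j\in J$ such that $(z^j_e,F^j_e)\in\Zee_{d(e)}$ for all $e$.
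\end{enumerate}
\end{lemma}
\begin{proof}
If $\lambda=\beth_{\omega_1}$, a \textit{sample} is an $\omega$-sequence of spread families of cardinality $\lambda$. If $\lambda=\omega_1$, it is a sequence of spread families $\{(z_{\beta,i},F_{\beta,i}):\beta<\omega_1\cdot\omega_1\}$, $i\in\omega$, such that $\max F^*_{\beta,i}<\min F^*_{\gamma,l}$ whenever $\beta<\gamma$. Here $\omega_1\cdot\omega_1$ is the ordinal product. In either case every sequence in (iii) can be thinned to a sample. There are at most $\kappa^\lambda=\kappa$ samples, and the projections occurring in one sample are bounded in $\kappa$, since $\operatorname{cf}\kappa>\lambda$. So we can assign samples to the members of a set $J\subseteq\kappa$ in such a way that each sample is used $\kappa$ times, and only at ordinals above all its projections.

Enumerate $[\omega_1]^2$ as $\{e_\alpha:\alpha<\omega_1\}$ without repetitions, and proceed by recursion on $j\in J$. Let $(\Zee_i)_{i\in\omega}$ be the sample assigned to $j$. It suffices to choose $(z^j_e,F^j_e)\in\Zee_{d(e)}$ so that (i) holds and $W_j\cap W_{j'}$ is countable for $j'\in J\cap j$.

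Let $\lambda=\beth_{\omega_1}$. Then $\lambda^\omega=\lambda$ and $\lambda^{\omega_1}=\kappa$. There are $\lambda$ functions $\tau:\alpha+1\to\lambda$ with $\alpha<\omega_1$. In $\lambda$ steps choose for each of them $(z_\tau,F_\tau)\in\Zee_{d(e_\alpha)}$, with all the sets $F_\tau^*$ pairwise disjoint. Each $\eta:\omega_1\to\lambda$ gives a candidate, which uses the pair indexed by $\eta|(\alpha+1)$ for $e_\alpha$. The corresponding unions $W(\eta)$ have pairwise countable intersections. For a fixed $j'$, the uncountable sets $W(\eta)\cap W_{j'}$ are therefore distinct subsets of $W_{j'}$, and so they arise from at most $2^{\omega_1}$ functions $\eta$. As $|j|\cdot2^{\omega_1}<\kappa$, some candidate works.

Let $\lambda=\omega_1$ and $\kappa=\omega_2$. Here we also maintain that each $W^*_j$ has order type $\omega_1$. Enumerate $J\cap j$ in type at most $\omega_1$. Choose increasing ordinals $\beta_\alpha$ so that $F^*_{\beta_\alpha,d(e_\alpha)}$ misses $W^*_{j'}$ for the first $\alpha$ ordinals $j'$ in this enumeration. This is possible, since each $j'$ excludes a set of ordinals $\beta$ of order type at most $\omega_1$. Such a set has uncountable intersection with at most one interval $[\omega_1\cdot\gamma,\omega_1\cdot(\gamma+1))$, so countably many of them cover no final segment of $\omega_1\cdot\omega_1$. Use the pair indexed by $(\beta_\alpha,d(e_\alpha))$ for $e_\alpha$.
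\end{proof}

\begin{theorem}\label{example}
There is a zero-dimensional openly generated compact space on which Player I has no winning Markov strategy. If $2^{\omega_1}=\omega_2$, then there is such a space of weight $\omega_2$, the least possible.
\end{theorem}
\begin{proof}
\textit{The space.} Call the triples
$$\{(j,\xi),(j,\zeta),z^j_e\},\qquad j\in J,\quad e=\{\xi,\zeta\}\in[\omega_1]^2,$$
\textit{edges}. By (i), any two points of an edge determine $j$, as their larger first coordinate, and then they determine $e$. So two points lie in at most one edge. Let $X$ be the closed subspace of $2^\Omega$ consisting of the functions which are not identically $1$ on any edge. Its weight is at most $\kappa$.

For a finite partial function $p$ from $\Omega$ to $2$ put $[p]=\{x\in X:p\subseteq x\}$. Call $p$ a \textit{condition} if, whenever $p$ equals $1$ at two points of an edge, it is defined and equals $0$ at the third. In this case $[p]\neq\emptyset$, since $p$ can be extended by zeros. Every finite $p$ with $[p]\neq\emptyset$ extends, by finitely many zeros, to a condition defining the same set.

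Consider the countable sets $M\subseteq\Omega$ which contain every edge having two points in $M$. The projections $X_M\subseteq2^M$ of $X$ form a $\sigma$-complete system with limit $X$. Let $p$ be a condition and let $y\in X_M$ extend $p|M$. Extend $y\cup p$ by zeros. If the resulting function were $1$ on an edge, then two points of this edge would lie in $M$, or two would lie in $\dom p$. The first case contradicts $y\in X_M$, and the second contradicts the definition of a condition. Thus $[p]$ projects onto $\{y\in X_M:p|M\subseteq y\}$. All projections, and hence all bonding maps, are open. So $X$ is openly generated. In particular it is I-favorable and ccc.

\smallskip
\textit{What a Markov strategy would give.} Suppose that $A_0$ and $A_{n+1}=t(B_n,n)$ define a winning strategy. For $a\in\Omega$ consider the non-empty clopen set $H_a=\{x\in X:x(a)=1\}$. For all but finitely many $a$ we have $A_0\not\subseteq H_a$. For each such $a$ there are $n(a)\in\omega$ and a condition $g(a)$ with $g(a)(a)=0$ such that
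$$t(B,n(a))\subseteq H_a\quad\mbox{for every non-empty open }B\subseteq[g(a)].$$
Otherwise Player II could always choose $B_n\subseteq A_n\setminus H_a$ with $t(B_n,n)\not\subseteq H_a$, and win. We shall find an edge $\{z,b,c\}$ such that $n(z)=n(b)=n(c)$ and $B=[g(z)]\cap[g(b)]\cap[g(c)]$ is non-empty. Then $t(B,n(z))\subseteq H_z\cap H_b\cap H_c=\emptyset$, a contradiction.

\smallskip
\textit{The choice of $j$.} Call a pair $(m,r)$ \textit{rich} if there is a spread family of $\lambda^+$ pairs of the form
$$\bigl(z,\ \{z\}\cup(\dom g(z)\setminus\dom r)\bigr),\quad\mbox{where }n(z)=m\mbox{ and }r\subseteq g(z).$$
Call a point $a$ \textit{good} if $g(a)$ is defined and $(n(a),r)$ is rich for some $r\subseteq g(a)$. All but at most $\lambda$ points are good. Indeed, among any $\lambda^+$ points at which $g$ is defined there are $\lambda^+$ with the same $n(a)$, for which the sets $(\{a\}\cup\dom g(a))^*$ form a $\Delta$-system with some root $Q$. We may assume that these points lie outside $Q\times\omega_1$, and that all $g(a)$ have the same restriction $r$ to $Q\times\omega_1$. These points are then good.

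Since $X$ is ccc, there are rich pairs $(m_i,r_i)$, $i\in\omega$, such that for every $m$ the set $\bigcup\{[r_i]:m_i=m\}$ is dense in $\bigcup\{[r]:(m,r)\mbox{ is rich}\}$. Let $\Zee_i$ witness that $(m_i,r_i)$ is rich. As $\kappa>\lambda$, there is $j$ as in (iii) such that all points $(j,\xi)$ are good. For each $\xi<\omega_1$ we can then choose $i(\xi)$ with $m_{i(\xi)}=n(j,\xi)$ and a condition $p_\xi\supseteq g(j,\xi)\cup r_{i(\xi)}$.

\smallskip
\textit{The choice of the edge.} By the $\Delta$-system lemma there is an uncountable $A\subseteq\omega_1$ on which $i(\xi)$ has a constant value $i$, any two functions $p_\xi$ agree on their common domain, and the sets $(\dom p_\xi)^*$ form a $\Delta$-system with a root $R$. We shrink $A$ so that every $e=\{\xi,\zeta\}\in[A]^2$ satisfies:
\begin{enumerate}
\item[($\alpha$)] $(F^j_e)^*$ misses $(\dom p_\xi)^*\cup(\dom p_\zeta)^*$;
\item[($\beta$)] $F^j_e$ misses $W_{j'}$ for every $j'\in(R\cap J)\setminus\{j\}$.
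\end{enumerate}
For ($\alpha$), let $h(\xi)$ be the union of those $e$ for which $(F^j_e)^*$ meets $(\dom p_\xi)^*$. It is finite by (i). By the free set lemma for finite-valued set mappings, $A$ has an uncountable subset in which $\zeta\notin h(\xi)$ for all $\zeta\neq\xi$. By (i) and (ii), ($\beta$) fails for only countably many $e$, and we discard their elements.

Now take $e=\{\xi,\zeta\}\in[A]^2$ with $d(e)=i$, and put $z=z^j_e$, $b=(j,\xi)$ and $c=(j,\zeta)$. Since $(z,F^j_e)\in\Zee_i$, we have $n(z)=m_i=n(b)=n(c)$, $r_i\subseteq g(z)$ and $\dom g(z)\setminus\dom r_i\subseteq F^j_e$. By ($\alpha$), $p=g(z)\cup p_\xi\cup p_\zeta$ is a function. It remains to show that $[p]\neq\emptyset$.

Suppose that $p$ equals $1$ on an edge. Since $g(z)$, $p_\xi$ and $p_\zeta$ are conditions, each of their domains contains at most one point of this edge. So the edge is $\{u,v,v'\}$, where $v\in\dom p_\xi$, $v'\in\dom p_\zeta$ and $u\in\dom g(z)\setminus\dom p_\xi\subseteq F^j_e$. Two points of the edge have the same first coordinate $j'\in J$, and the third point is some $z^{j'}_{e'}$. By ($\alpha$) the first two are $v$ and $v'$. Hence $j'\in R$ and $u=z^{j'}_{e'}\in W_{j'}$. Now ($\beta$) gives $j'=j$, and (i) gives $e'=e$. Thus $u=z$. This is impossible, because $g(z)(z)=0$. So $p$, extended by zeros, is a point of $[p]$, and we have the required edge.

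The second assertion follows by taking $\lambda=\omega_1$ and using Proposition \ref{small}.
\end{proof}

Thus the $2$-tactic in Theorem \ref{main} cannot be replaced by a strategy using only the last reply, with or without the number of the inning. The ZFC example has weight at most $2^{\beth_{\omega_1}}$. We do not know whether ZFC alone gives one of weight $\omega_2$.

\end{document}
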